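# LOSEV–MANIN SPACES OVER THE INTEGERS AND FLAT CONNECTIONS WITH A SPECTRAL PARAMETER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev and Manin proved that, in characteristic zero, pencils of formal flat connections are the representations of the twisted homology algebra of the spaces $\overline L_n$. We extend this theorem in two directions, over an arbitrary commutative ring. First, the torus-equivariant homology of the same spaces classifies families of flat connections that are rational in a parameter, with any prescribed poles. Second, we pass from homology to chains. The twisted algebra of chains on the $\overline L_n$, $n\le N$, is formal exactly when $(N-2)!$ is invertible, so the literal chain level statement fails in every positive characteristic. A corrected statement holds over every ring: when black points of one colour are made indistinguishable, homotopy representations are the gauge classes of flat $z$-superconnections on the formal disc.

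## 0. Introduction and plan of the paper

The space $\overline L_n$ parametrizes chains of projective lines with two end points and $n$ further points which may collide. Concatenation of chains makes the homology of these spaces a twisted algebra, and coupling it to a superspace $T$ gives an ordinary algebra $H_*T$. The main theorem of [LM1] (Theorem 3.3.1) identifies the representations of $H_*T$ with pencils $d+\lambda\mathcal A$ of flat connections on the formal completion of $T$.

This correspondence was extended to a larger operad in [LM2] and equipped with a Givental type group action in [SZ]. In [DST] the twisted algebra was shown to be Koszul and was described as a homotopy quotient by a circle action. These works treat the differential equations in characteristic zero, and their connections are linear in $\lambda$.

Here we remove both restrictions, and we determine what happens at the level of chains. The plan is as follows.

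In §1 we present the equivariant homology of $\overline L_n$ by generators and relations, using a theorem of Brion. We also show that every complex oriented theory gives the same twisted algebra, up to a change of coefficients.

In §2 we couple this algebra to a module $T$ with an endomorphism $C$, over any commutative ring. Its representations are the flat connections $d+\mathcal A\circ(z-C)^{-1}$ (Theorem 2.2). The theorem of [LM1] is the case $C=0$ in characteristic zero. Every zero curvature equation with a rational spectral parameter and constant poles, normalized at infinity, arises in this way (Theorem 2.3.1). So the complete $tt^*$ equations, of which [LM1] treats the holomorphic part, are governed by the same spaces. Outside characteristic zero, the formal functions of §2 have divided powers.

One would most like to have the correspondence for chains rather than homology, over every ring, and with ordinary power series. In §3 we show that the literal version of this is false, and we find the exact range in which it holds (Theorem 3.1.1).

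In §4 we prove a corrected version with no hypothesis on the ring (Theorem 4.2.1). It uses orbifolds of chains with unordered points, and identifies their chain algebra with the Koszul dual of the de Rham algebra $(\Omega[z],zd)$. One step is deferred to the Appendix. We prove this theorem for ordinary chains only, and do not combine it with the torus action of §2.

## §1. Equivariant homology of $\overline L_n$

**1.1. Notation.** For a non-empty finite set $B$, let $\overline L_B$ be the complex moduli space of chains of projective lines running from $x_0$ to $x_\infty$, with black points $x_i$, $i\in B$. Black points may coincide, they avoid the nodes and the two ends, and each component carries at least one of them.

By [LM1], §2, this is the smooth projective toric variety of the permutohedron, with torus $(\mathbf C^*)^B/\mathbf C^*$. Its orbit closures $\overline L_\tau=\prod_a\overline L_{\tau_a}$ correspond to ordered partitions $\tau=(\tau_1,\dots,\tau_l)$ of $B$. The function $x_i/x_j$ has a simple zero along $\overline L_{(B',B'')}$ if $i\in B'$ and $j\in B''$. It has a simple pole in the opposite case, and order zero along the other boundary divisors.

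A *twisted algebra* is a functor $B\mapsto A_B$ on non-empty finite sets and bijections, with natural associative products $A_{B'}\otimes A_{B''}\to A_{B'\sqcup B''}$. Concatenation makes $H_B=H_*(\overline L_B;\mathbf Z)$ a twisted algebra.

The same is true of the $(\mathbf C^*)^B$-equivariant Chow groups $\mathcal H_B$ of $\overline L_B$. These are modules over $\mathbf Z[c_B]=\mathbf Z[c_i\mid i\in B]$, with signs chosen so that $x_i/x_j$ has weight $c_i-c_j$. Since $\overline L_B$ has an invariant cell decomposition, $\mathcal H_B$ is its equivariant homology. It is free, it is dual to equivariant cohomology, and it reduces to $H_B$ modulo the $c_i$. Write $m_B$ for the fundamental class, so that $\overline L_\tau$ has class $m_\tau=m_{\tau_1}\cdots m_{\tau_l}$.

**1.2. Proposition.** *The $\mathbf Z[c_B]$-module $\mathcal H_B$ is generated by the $m_\tau$. The relations among them are generated by the following ones, multiplied on both sides by products of $m$'s:*
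$$
(c_i-c_j)\,m_S=\sum_{\substack{S=S'\sqcup S''\\ i\in S',\ j\in S''}}[m_{S'},m_{S''}],\qquad i\ne j\in S. \tag{1.1}
$$

**Proof.** By [Br], Theorem 2.1, the equivariant Chow group of a variety with a torus action is generated by the invariant subvarieties $Y$. The relations are $[\operatorname{div}f]=\chi\cdot[Y]$, where $f$ is a rational eigenfunction on $Y$ of weight $\chi$. Here $Y=\overline L_\tau$, and up to a constant $f$ is a product of functions $x_i/x_j$ with $i,j$ in one part of $\tau$. Their divisors were described in 1.1. ∎

**1.3. Other homology theories.** Let $h$ be a complex oriented multiplicative cohomology theory with evenly graded coefficients, made equivariant by the Borel construction. We also allow $h$ to be equivariant K-theory. The equivariant cohomology $h_B$ of a point is $h^*[[c_B]]$, respectively $\mathbf Z[c_B^{\pm1}]$. Let $\mathcal H^h_B$ be the $h_B$-dual of the equivariant $h$-cohomology of $\overline L_B$. Its product is dual to restriction to the boundary.

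**1.3.1. Proposition.** *There are isomorphisms $\mathcal H^h_B\cong\mathcal H_B\otimes_{\mathbf Z[c_B]}h_B$ compatible with products and bijections.*

**Proof.** We use the method of [GKM] and [HHH]. The fixed points $w$ are the total orderings of $B$. Two of them lie on an invariant line when they differ by exchanging neighbours $i,j$. The Euler class of the character of this line is a unit multiple of $c_i-c_j$. Hence restriction to the fixed points takes values in the module $\mathcal G$ of families $f(w)\in h_B$ satisfying $f(v)\equiv f(w)\bmod(c_i-c_j)$ along each line.

Order the fixed points by a generic linear function on the permutohedron. Let $q_w$ be the product of the $c_i-c_j$ over the lines joining $w$ to earlier points. The cell decomposition and the Thom isomorphism give a basis $f_w$ of equivariant $h$-cohomology with $f_w(v)=0$ for $v<w$ and $f_w(w)=q_w$.

Any family in $\mathcal G$ with these two properties is a basis of $\mathcal G$. It is independent because the $q_w$ are not zero divisors. To see that it spans, let $f\in\mathcal G$ vanish at all $v<w$. Then each factor of $q_w$ divides $f(w)$. Each factor is a non-zero-divisor modulo any other, so $q_w$ divides $f(w)$, and we conclude by induction.

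This applies also to the image of the basis given by ordinary cohomology. So equivariant $h$-cohomology and the base change of equivariant ordinary cohomology both equal $\mathcal G$. On fixed points, the product is concatenation of orderings, whatever $h$ is. Now dualize. ∎

For non-equivariant ring isomorphisms of this kind, see [BEST] in K-theory and [GP] in cobordism.

## §2. Flat connections with a rational spectral parameter

**2.1. Notation.** Let $k$ be any commutative ring, $T$ a $k$-supermodule with an even endomorphism $C$, and $R$ an associative unital $k$-superalgebra, for example $\operatorname{End}F$. Homomorphisms are even, commutators are graded, and signs dictated by the sign rule are suppressed.

A *formal function* $f\in\mathcal O(T;R)$ is given by its Taylor coefficients. These are symmetric multilinear maps $f(v_1,\dots,v_n)\in R$, $n\ge0$, which we abbreviate to $f(v_B)$. We put
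$$
(fg)(v_B)=\sum_{B=B'\sqcup B''}f(v_{B'})\,g(v_{B''}),\qquad(\partial_vf)(v_B)=f(v,v_B).
$$
For $T$ free of finite rank and $k\supset\mathbf Q$, these are the usual formal power series.

A *$C$-pencil* is an even linear map $v\mapsto\mathcal A_v\in\mathcal O(T;R)$ such that the operators $z\partial_v-\partial_{Cv}+\mathcal A_v$ commute identically in $z$. Equivalently, the connection
$$
\nabla_v=\partial_v+\mathcal A_{(z-C)^{-1}v} \tag{2.1}
$$
is flat, where $(z-C)^{-1}$ is expanded in $z^{-1}$. For $C=0$ this is a pencil of flat connections with $\lambda=z^{-1}$.

Let $c_i$ act on $T^{\otimes n}$ as $C$ on the $i$-th factor, and define the non-unital algebra
$$
\mathcal H(T,C)=\bigoplus_{n\ge1}\big(\mathcal H_n\otimes_{\mathbf Z[c_1,\dots,c_n]}T^{\otimes n}\big)_{\mathbf S_n}.
$$
For $C=0$ it is the algebra $H_*T$ of [LM1].

**2.2. Theorem.** *The following sets are in natural bijection:*

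*(i) homomorphisms $\rho:\mathcal H(T,C)\to R$;*

*(ii) even functions $\mathcal B\in\mathcal O(T;R)$ without constant term such that*
$$
(\partial_{Cv}\partial_w-\partial_v\partial_{Cw})\,\mathcal B=[\partial_v\mathcal B,\partial_w\mathcal B]\quad\text{for all }v,w\in T; \tag{2.2}
$$

*(iii) $C$-pencils.*

*The bijections are given by $\mathcal B(v_B)=\rho(m_B\otimes v_B)$ and $\mathcal A_v=\partial_v\mathcal B$.*

**Proof.** The direct sum over $n$ of the $\mathbf S_n$-coinvariants of $\bigoplus_\tau m_\tau\otimes T^{\otimes n}$ is the free non-unital algebra on $\bigoplus_{n\ge1}\operatorname{Sym}^nT$. Its homomorphisms to $R$ are the even functions $\mathcal B$ without constant term. By Proposition 1.2, such a homomorphism descends to $\mathcal H(T,C)$ exactly when
$$
\mathcal B(Cv,w,u_S)-\mathcal B(v,Cw,u_S)=\sum_{S=S'\sqcup S''}[\mathcal B(v,u_{S'}),\mathcal B(w,u_{S''})].
$$
These are the Taylor coefficients of (2.2).

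The commutator of two of the operators defining a $C$-pencil is
$$
z(\partial_v\mathcal A_w-\partial_w\mathcal A_v)-(\partial_{Cv}\mathcal A_w-\partial_{Cw}\mathcal A_v)+[\mathcal A_v,\mathcal A_w].
$$
The coefficient of $z$ vanishes exactly when $\mathcal A_v(u_S)$ is symmetric in all its arguments, including $v$. This means that $\mathcal A_v=\partial_v\mathcal B$ for a unique $\mathcal B$ without constant term. The vanishing of the remaining part is then (2.2). ∎

**2.2.1. Remarks.** a) By Proposition 1.3.1, one may use $\mathcal H^h$ in place of $\mathcal H$. For this, $k$ should be an $h^*$-algebra and $C$ nilpotent. In K-theory, $k$ is arbitrary and $C$ should be invertible.

b) Equations of the form (2.2) are known in the theory of integrable systems as bidifferential equations [DM].

**2.3. Prescribed poles.** Let $P_1,\dots,P_r\in k[z]$ be monic of positive degree. Take $T=\bigoplus_ak[z]/(P_a)$, with $C$ the multiplication by $z$. Let $W\subset T$ be spanned by the units $e_a$ of the summands, and write $\partial_a=\partial_{e_a}$.

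**2.3.1. Theorem.** *Restricting (2.1) to $W$ gives a bijection between homomorphisms $\mathcal H(T,C)\to R$ and flat connections on $W$ of the form*
$$
\nabla_a=\partial_a+\frac{Q_a(z)}{P_a(z)},\qquad Q_a\in\mathcal O(W;R)[z]\ \text{even},\quad\deg Q_a<\deg P_a. \tag{2.3}
$$

**Proof.** We use Birkhoff factorization, as in the dressing method; compare [SZ]. Let $U$ be $T$ or $W$, and let $N_U$ be the kernel of the $k[z]$-linear surjection $U[z]\to T$. Thus $N_T=(z-C)T[z]$, and $N_W$ is generated by the $P_ae_a$.

Consider even functions $J\in\mathcal O(U;R((z^{-1})))$ with constant term $1$, extended $k[z]$-multilinearly to $U[z]$. Call a function *polynomial* if its Taylor coefficients lie in $R[z]$. Call $J$ *admissible* if $(\partial_\kappa J)J^{-1}$ is polynomial for all $\kappa\in N_U$. Let $\mathcal J(U)$ be the set of admissible $J$ modulo left multiplication by even polynomial functions $g$ with constant term $1$.

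Each class contains exactly one *normalized* $J$, that is, one with $J(v_B)\in z^{-1}R[[z^{-1}]]$ for $B\neq\emptyset$ and $v_i\in U$. Indeed, $(gJ)(v_B)$ equals $g(v_B)$ plus terms involving lower coefficients of $g$, so the required $g$ is determined by induction.

The formula $\Theta_v=-(\partial_vJ)J^{-1}$ is a bijection between normalized functions and flat connections $\nabla=d+\Theta$ with coefficients in $z^{-1}R[[z^{-1}]]$. To invert it, define $J^{-1}(v_1,\dots,v_n)$ as the constant term of $\nabla_{v_1}\cdots\nabla_{v_n}1$.

For $U=T$, admissibility says that $z\Theta_v-\Theta_{Cv}$ is polynomial, hence independent of $z$. For $U=W$, it says that $P_a\Theta_{e_a}$ is polynomial, hence of degree less than $\deg P_a$. So $\mathcal J(T)$ is the set of $C$-pencils, and $\mathcal J(W)$ is the set of connections (2.3).

A $k[z]$-linear map $\varphi:U'[z]\to U[z]$ over $T$ induces $\varphi^*:\mathcal J(U)\to\mathcal J(U')$. We claim that $\varphi^*$ does not depend on $\varphi$. Two choices differ by a map $\kappa$ with values in $N_U$. By induction on $|S|$, we have $\big(\prod_{i\in S}\partial_{\kappa v_i}\big)J=g_SJ$ with $g_S$ polynomial. Expanding multilinearly gives
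$$
(\varphi+\kappa)^*J=g\cdot\varphi^*J,\qquad g(v_B)=\sum_{S\subset B}g_S(\varphi v_{B\setminus S}).
$$
This proves the claim.

Since $T[z]$ and $W[z]$ are free, there are maps over $T$ between them in both directions. Hence the restriction $\mathcal J(T)\to\mathcal J(W)$ is bijective. It preserves normalized functions, and Theorem 2.2 completes the proof. ∎

**2.3.2. Example.** Let each $P_a$ be $z$ or $z-1$, so that $C$ is a projector. With $\lambda=1-z^{-1}$, the connection is
$$
d+\frac{\mathcal A'}{z}+\frac{\mathcal A''}{z-1}=(d+\mathcal A'-\mathcal A'')-\lambda\mathcal A'+\lambda^{-1}\mathcal A''.
$$
Its flatness is the complete $tt^*$ system of [CV], with $t$ and $\bar t$ independent and no reality condition. The system appears here in the gauge in which the connection at $\lambda=1$ is trivial.

## §3. Chains on $\overline L_n$

**3.1. Formality.** Let $\operatorname{Ch}$ denote normalized integral singular chains. With the shuffle product, $B\mapsto\operatorname{Ch}(\overline L_B)\otimes k$ is a dg twisted algebra. It is *formal up to $N$* if its restriction to sets with $|B|\le N$ is connected to that of $H\otimes k$ by quasi-isomorphisms of dg twisted algebras. Formality is what allows one to replace chains by homology in the theorem of [LM1].

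**3.1.1. Theorem.** *Let $N\ge2$. The twisted algebra $\operatorname{Ch}(\overline L)\otimes k$ is formal up to $N$ if and only if $(N-2)!$ is invertible in $k$. The whole algebra is formal if and only if $k$ is a $\mathbf Q$-algebra.*

Rational formality is an instance of the principle of [GNPR]. In characteristic $p$, [CH] gives formality in a range of degrees for similar objects, and obstructs it for the little discs by a free action of a cyclic group. In our case the cyclic group has fixed points, and the obstruction will involve the product.

**3.2. Proof of sufficiency.** Let $\Pi_B\subset\overline L_B$ be the non-negative part of the toric variety. The moment map identifies it equivariantly with the permutohedron. Its faces are $\Pi_\tau=\prod_a\Pi_{\tau_a}$.

Put $\Lambda_\tau=\prod_a\mathbf Z^{\tau_a}/\mathbf Z$ and $U_\tau=(\Lambda_\tau\otimes\mathbf R)/\Lambda_\tau$. The action map $\Pi_\tau\times U_\tau\to\overline L_\tau$ is onto, and is a homeomorphism over the open stratum.

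Represent each oriented face by a singular chain $\pi_\tau$, inductively. For a non-trivial partition, take the shuffle product of the $\pi_{\tau_a}$. For $\Pi_B$ itself, take the cone from the centre over the sum of the facets. These chains are equivariant and multiplicative, and obey the cellular boundary formula.

Let $\mathsf B(\Lambda_\tau)\subset\operatorname{Ch}(U_\tau)$ be spanned by the linear simplices $[l_1|\dots|l_j]$ with vertices $0,l_1,l_1+l_2,\dots$, where $l_i\in\Lambda_\tau$. This is the bar complex of $\Lambda_\tau$, so the inclusion is a quasi-isomorphism. The complexes
$$
M_B=\bigoplus_\tau\pi_\tau\otimes\mathsf B(\Lambda_\tau)
$$
form a dg twisted algebra; the differential uses the projections from $\Lambda_\tau$ to the lattices of the facets. The action maps give a morphism $M\to\operatorname{Ch}(\overline L)$. Filtering by the dimension of the strata shows that it is a quasi-isomorphism.

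Define $\phi:M\to H\otimes\mathbf Q$ by
$$
\phi(\pi_\tau\otimes[l_1|\dots|l_j])=\frac{\det(l_1,\dots,l_j)}{j!}\,m_\tau\quad\text{if }j=\dim\Pi_\tau,
$$
and by zero otherwise. The sign of the determinant is fixed by requiring that the cycle $\pi_\tau\otimes[U_\tau]$, with the complex orientation, go to $m_\tau$. The coefficient is the signed volume of the simplex, so $\phi$ is equivariant, and it is multiplicative by Fubini's theorem.

We check that $\phi$ vanishes on the boundary of $\pi_\tau\otimes[l_1|\dots|l_j]$. Only two cases need an argument. If $j=\dim\Pi_\tau+1$, it is Stokes' formula. If $j=\dim\Pi_\tau-1$, we obtain
$$
\pm\frac1{j!}\sum_{\tau'}\det(u_{\tau'},l_1,\dots,l_j)\,m_{\tau'},
$$
where $\tau'$ runs over the facets and $u_{\tau'}\in\Lambda_\tau$ is the primitive vector of the corresponding ray of the fan. The sum is the divisor of the character $\det(\,\cdot\,,l_1,\dots,l_j)$ on $\overline L_\tau$, so it vanishes in $H_B$.

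The fundamental cycle of $\overline L_\tau$ in $M$ is $\pi_\tau\otimes[U_\tau]$ plus terms on proper faces, which $\phi$ kills for reasons of degree. So $\phi$ induces the identity on homology, and we have formality over $\mathbf Q$.

Now restrict to $|B|\le N$, and work over $\mathbf Z[1/(N-2)!]$. The only forbidden denominator occurs in the coefficient of $m_B$ with $|B|=N$. Let $H'$ be the quotient of $H$ by these top classes, so that $\phi:M\to H'$ is defined.

Let $o\in\overline L_B$ be the point where all black points coincide. Put $I_B=\operatorname{Ch}(\overline L_B,\overline L_B\setminus o)$ for $|B|=N$, and $I_B=0$ otherwise. Give $I$ the zero product. Concatenated chains avoid $o$, so the projection $M\to I$ is multiplicative.

The complex $I_B$ has a single homology group, generated by $m_B$. Therefore $M\to H'\times I$ is a quasi-isomorphism, and truncating $I$ connects $H'\times I$ to $H$. All the complexes involved are torsion free and bounded below, so we may tensor with $k$. ∎

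**3.3. Proof of necessity.** Suppose that a prime $p\le N-2$ is not invertible in $k$. Use the cyclic group $\Gamma$ of order $p$ as a set of labels, acting on itself by translation. Take two more labels $a,b$.

For a dg twisted algebra $A$ and $S\subset\{a,b\}$, let $\widehat A(S)$ be the Tate hypercohomology of $\Gamma$ with coefficients in $A_{\Gamma\sqcup S}$. Homology classes of $A$ with labels in $\{a,b\}$ act on these groups from both sides, and this structure is invariant under quasi-isomorphisms.

Suppose that formality holds. Composing with an automorphism of $H\otimes k$, we may assume that the quasi-isomorphisms induce the identity on homology. Then the following property holds either for both $H\otimes k$ and $\operatorname{Ch}(\overline L)\otimes k$, or for neither:

(∗) *There are $g\ne0$ and $g'$ in $\widehat A(\emptyset)$ such that $[g,m_a]=0$ and $[m_{ab},g]=[[g',m_a],m_b]$.*

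*It holds for $H\otimes k$.* By (1.1), the $m_i$ commute, and $[m_{ij},m_l]$ is symmetric in $i,j,l$. Hence
$$
g_F=[\dots[[m_{f_1f_2},m_{f_3}],m_{f_4}],\dots]
$$
does not depend on the ordering of the set $F$. Let $g=\prod_{i\in\Gamma}m_i$. It generates $\widehat H^0(\Gamma;H_0\otimes k)=k/pk\neq0$, and it commutes with $m_a$. Moving $m_{ab}$ to the right gives
$$
m_{ab}\,g=\sum_{J\subset\Gamma}\Big(\prod_{i\in\Gamma\setminus J}m_i\Big)\,g_{\{a,b\}\sqcup J}.
$$
The terms with $J\ne\emptyset,\Gamma$ are permuted freely by $\Gamma$, so their sum is a norm. Thus in Tate cohomology
$$
[m_{ab},g]=g_{\{a,b\}\sqcup\Gamma}=[[g_\Gamma,m_a],m_b],
$$
and we can take $g'=g_\Gamma$.

*It fails for $\operatorname{Ch}(\overline L)\otimes k$.* The cellular chains of $\overline L_{\Gamma\sqcup S}$ relative to the fixed locus form a bounded complex of free $\Gamma$-modules. So Tate hypercohomology can be computed on the fixed locus.

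In a fixed chain, all the points labelled by $\Gamma$ lie on one component, and a chosen generator multiplies them by a $p$-th root of unity $\zeta$. If $\zeta\ne1$, this component carries no other black point. The locus $\zeta=1$ is $\overline L_{\{*\}\sqcup S}$, where $*$ labels the coinciding points. The fixed loci have free homology, so
$$
\widehat A(S)=\widehat H^*(\Gamma;k)\otimes H_*\big(\overline L_{\Gamma\sqcup S}^{\,\Gamma}\big).
$$
Multiplication preserves the decomposition according to $\zeta$.

Write $g=\sum_\zeta\gamma_\zeta\otimes[\zeta]$, and similarly for $g'$. For $\zeta\ne1$, the products $[\zeta]m_a$ and $m_a[\zeta]$ are two different isolated fixed points. So $[g,m_a]=0$ forces $\gamma_\zeta=0$. The part $\zeta=1$ of the second equation in (∗) reads
$$
\gamma_1\otimes[m_{ab},m_*]=\gamma'_1\otimes[[m_*,m_a],m_b]=0.
$$
The classes $m_{ab}m_*$ and $m_*m_{ab}$ are two disjoint $(-1)$-curves on the surface $\overline L_3$. Intersecting with one of them gives $\gamma_1=0$. Hence $g=0$. ∎

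## §4. Unordered points and $z$-connections

**4.1. The orbifolds $\mathcal L_{\mathbf n}$.** Fix $r\ge1$. For $\mathbf n=(n_1,\dots,n_r)\in\mathbf N^r$, put $n=\sum n_a$ and $\mathbf S_{\mathbf n}=\prod\mathbf S_{n_a}$. Consider chains with $n_a$ indistinguishable black points of colour $a$, that is, with $r$ effective divisors. They form an orbifold $\mathcal L_{\mathbf n}$, introduced for $r=1$ in [Bl]. If all $n_a\le1$, it is $\overline L_n$. We will work with the following presentation.

A *ray* on a component of a chain is an orbit of $\mathbf R_{>0}$ on its $\mathbf C^*$. If the black points are counted starting from $x_0$, the component carrying the $j$-th one is well defined. Let $Z_n$ be the space of chains in $\overline L_n$ with rays $\theta_1,\dots,\theta_n$, where $\theta_j$ lies on that component.

This is a principal $(S^1)^n$-bundle over $\overline L_n$. Over the open set where $x_i$ lies on the component of $\theta_j$, the $j$-th circle is trivialized by the ray through $x_i$. Relabelling the points commutes with rotating the rays. Put
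$$
Z_{\mathbf n}=Z_n/\mathbf S_{\mathbf n},\qquad\mathcal L_{\mathbf n}=[Z_{\mathbf n}/(S^1)^n].
$$
The orbits are the chains with divisors, and the stabilizers are their automorphism groups.

Let $E\supset S^1$ be the standard model of $ES^1$, which is a contractible abelian group. The Borel construction $X_{\mathbf n}=Z_{\mathbf n}\times_{(S^1)^n}E^n$ has the homotopy type of $\mathcal L_{\mathbf n}$. Concatenation makes $X=\coprod X_{\mathbf n}$ a topological monoid, with $X_0$ a point. The chain algebra of our orbifolds is
$$
\mathcal C=\bigoplus_{\mathbf n\ne0}\operatorname{Ch}(X_{\mathbf n})\otimes k.
$$

**4.2. Flat $z$-superconnections.** Let $\Omega=k[x_1,\dots,x_r]\otimes\bigwedge[dx_1,\dots,dx_r]$ be the ordinary de Rham algebra. Give $x_a$, $dx_a$ and a further variable $z$ the homological degrees $-2$, $-1$ and $-2$. Give $x_a$ and $dx_a$ the multidegree $\mathbf e_a\in\mathbf N^r$, and $z$ the multidegree $0$. Let $\Omega_+$ be the part of non-zero multidegree.

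Let $(R,\delta)$ be a unital dg $k$-algebra. A *flat $z$-superconnection* is an element $\mathcal A\in\prod_{\mathbf n\ne0,\,j\ge0}z^j\Omega_{\mathbf n}\otimes R$ of degree $-1$ such that
$$
(\delta+zd)\mathcal A+\mathcal A^2=0. \tag{4.1}
$$
A *gauge transformation* is $1$ plus an element of degree $0$ of the same space. It acts by conjugating $\delta+zd+\mathcal A$.

Let $\mathcal U$ be the free non-unital algebra on the coefficients of $\mathcal A$, with the differential defined by (4.1). It is the cobar construction of the graded dual of $(\Omega_+[z],zd)$.

**4.2.1. Theorem.** *For every commutative ring $k$ there is a quasi-isomorphism of multigraded dg algebras $\mathcal U\to\mathcal C$. Consequently, morphisms $\mathcal C\to R$ in the homotopy category of non-unital dg $k$-algebras are in natural bijection with gauge classes of flat $z$-superconnections with values in $R$.*

To compare this with [LM1], take $R=\operatorname{End}F\otimes k[u^{\pm1}]$ with $\deg u=2$, so that degrees become parities. Then every pencil $d+\lambda\mathcal A$ over $k[[x]]$ solves (4.1), with $z=\lambda^{-1}$.

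If $k\supset\mathbf Q$, the closed forms are a quasi-isomorphic subalgebra of $(\Omega_+[z],zd)$. So, for any $R$, every gauge class contains a pencil: $\mathcal A$ is independent of $z$, and $d\mathcal A=\delta\mathcal A+\mathcal A^2=0$. For general $k$, the extra cohomology of $\Omega_+[z]$ is $zH^*(\Omega_+,d)[z]$. Thus the dependence on $z$ reflects the failure of the Poincaré lemma.

**4.3. Reduction to a monoid of tori.** The idea of realizing a compactification as a homotopy quotient by the circle comes from [Dr], and from its algebraic counterpart for $\overline L_n$ in [DST]. Until the end of the proof we take $k=\mathbf Z$.

Let $Y_n\subset Z_n$ be the locus where the rays lying on one component coincide. Record the absolute values of the black points, and their angles with the ray of their component. This identifies $Y_n$ with $\Pi_n\times(S^1)^n$.

The quotients $Y_{\mathbf n}=Y_n/\mathbf S_{\mathbf n}$ form a monoid $Y$. The diagonal circle acts on it by automorphisms, and we choose conventions so that $t\in S^1$ multiplies every angle by $t$. The group $E$ acts diagonally on $X$ by automorphisms. The map $Y\to X$, $y\mapsto(y,1)$, is an $S^1$-equivariant homomorphism.

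Let $G_{\mathbf n}=\prod_{a:\,n_a>0}S^1$. Coordinatewise multiplication makes $G=\coprod G_{\mathbf n}$ a commutative monoid. Let $t\in S^1$ act on $G_{\mathbf n}$ as multiplication by $(t^{n_a})_a$. Multiplying the angles of each colour defines an equivariant homomorphism $Y\to G$.

This homomorphism is a homotopy equivalence. Indeed, $\Pi_n$ is equivariantly contractible, and $\operatorname{Sym}^mS^1\simeq\operatorname{Sym}^m\mathbf C^*=\mathbf C^{m-1}\times\mathbf C^*$, the last coordinate being the product of the points. We obtain homomorphisms
$$
G\rtimes S^1\longleftarrow Y\rtimes S^1\longrightarrow X\rtimes E\longleftarrow X. \tag{4.2}
$$

For a multigraded monoid $M$, augment $\operatorname{Ch}(M)$ by the usual augmentation in multidegree $0$ and by zero elsewhere. Let $\operatorname{Bar}(M)$ be its bar construction. Let $\operatorname{Bar}_+(M)$ be the quotient by the part of multidegree $0$; it is a dg coalgebra without counit.

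**4.3.1. Lemma.** *The maps (4.2) induce quasi-isomorphisms on $\operatorname{Bar}_+$.*

**Proof.** The outer maps are weak equivalences, so only the middle one needs attention.

Fix $\mathbf n\ne0$. The part of $\operatorname{Bar}(M)$ of multidegree $\mathbf n$ computes the reduced homology of a pointed simplicial space $\mathsf B_{\mathbf n}(M)$. Its simplices are the words in $M$ of total multidegree $\mathbf n$, together with a base point. An outer face map sends a word to the base point if the deleted letter has non-zero multidegree. The usual description of the nerve of a semidirect product gives
$$
\mathsf B_{\mathbf n}(M\rtimes K)=\mathsf B_{\mathbf n}(M)\wedge_KEK_+.
$$

Let $M$ be $X$ or $Y$, and let $\partial M_{\mathbf n}$ be the locus of reducible chains. Collapsing all words with reducible product gives a natural map
$$
\mathsf B_{\mathbf n}(M)\to\Sigma(M_{\mathbf n}/\partial M_{\mathbf n}).
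$$
This is a homology isomorphism. Indeed, $\partial M_{\mathbf n}$ is covered by the closed subsets $M_{\mathbf n'}\times M_{\mathbf n''}$, where $\mathbf n'+\mathbf n''=\mathbf n$ and both terms are non-zero. Their non-empty intersections are exactly the longer products. So the normalized bar complex is the augmented Mayer–Vietoris complex of this cover. Excision holds here and below, because the strata of $Y_{\mathbf n}$ and $Z_{\mathbf n}$ can be triangulated simultaneously, and $X_{\mathbf n}$ is a bundle with fibre $Z_{\mathbf n}$.

It remains to show that the map of Borel homology groups
$$
H^{S^1}_*(Y_{\mathbf n},\partial Y_{\mathbf n})\to H^E_*(X_{\mathbf n},\partial X_{\mathbf n})
$$
is bijective. Factor $Y_{\mathbf n}\to X_{\mathbf n}$ as $Y_{\mathbf n}\to Y_{\mathbf n}\times_{S^1}E^n\to X_{\mathbf n}$.

The first map induces an equivalence on Borel constructions, also for the boundaries, since $E^n$ is contractible. The second is obtained by applying $-\times_{(S^1)^n}E^n$ to the map $Y_{\mathbf n}\times_{S^1}(S^1)^n\to Z_{\mathbf n}$. This map of compact spaces is bijective over irreducible chains, where all the rays lie on one component. So it is an isomorphism on homology relative to the boundaries. ∎

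**4.3.2. Technical Lemma.** *There is a quasi-isomorphism of multigraded dg coalgebras $(\Omega[z],zd)^\vee\to\operatorname{Bar}(G\rtimes S^1)$, where $\vee$ denotes the graded dual.*

The proof is in the Appendix.

**4.4. Proof of Theorem 4.2.1.** The two lemmas connect $(\Omega_+[z])^\vee$ to $\operatorname{Bar}_+(X)$ by quasi-isomorphisms of coalgebras. These coalgebras are free over $\mathbf Z$ and graded by $\mathbf N^r\setminus0$. The cobar construction preserves such quasi-isomorphisms, because its filtration by word length is finite in each multidegree. The cobar construction of $\operatorname{Bar}_+(X)$ is a resolution of $\mathcal C$. Hence $\mathcal U$ and $\mathcal C$ are quasi-isomorphic.

The algebra $\mathcal U$ is cofibrant: it is free, and the differential of each generator involves only generators of lower degree. So there is a direct quasi-isomorphism $\mathcal U\to\mathcal C$. It remains a quasi-isomorphism after tensoring with $k$.

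By construction, dg homomorphisms $\mathcal U\to R$ are the solutions of (4.1). As a path object for $R$, take its tensor product with the cellular cochains of an interval. A homotopy between $\mathcal A$ and $\mathcal A'$ is then an element $g=1+h$ satisfying $(\delta+zd)g+\mathcal Ag-g\mathcal A'=0$. This is a gauge transformation. ∎

The theorem also shows that the obstruction of §3 comes entirely from the symmetric groups.

**4.4.1. Corollary.** *The dg algebra $\bigoplus_{\emptyset\ne B\subset\{1,\dots,r\}}\operatorname{Ch}(\overline L_B)$, with zero product for overlapping sets, is formal over $\mathbf Z$.*

**Proof.** Discard the multidegrees with some $n_a>1$. In the remaining ones, $X_{\mathbf n}\to\overline L_B$ is a multiplicative weak equivalence, and the de Rham complex is split exact over $\mathbf Z$. So our algebra is quasi-isomorphic to the cobar construction of the dual of the closed forms.

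By (1.1), the element $\sum_Bd\big(\prod_{a\in B}x_a\big)\otimes m_B$ has square zero. It therefore defines a homomorphism from this cobar construction to $\bigoplus H_B$. The generators dual to closed $1$-forms are cycles, so the homomorphism is onto in homology. It is bijective there because both sides are free of the same finite rank. ∎

## Appendix. Proof of the Technical Lemma

Put $D=\operatorname{Ch}(G\rtimes S^1)$, with differential $\partial$. We construct a twisting cochain $\mathcal A=\sum_{j\ge0}z^j\omega_j$ from $\Omega[z]^\vee$ to $D$, and then prove that it is acyclic.

**A.1. Homology of $D$.** The subalgebra $\operatorname{Ch}(G)$ is graded commutative, and its odd elements have square zero. Let $y_a$ be the point $1$ of $G_{\mathbf e_a}=S^1$, and $\eta_a$ the standard loop in it. By the Künneth formula,
$$
V=\mathbf Z[y_1,\dots,y_r]\otimes\textstyle\bigwedge[\eta_1,\dots,\eta_r]\longrightarrow\operatorname{Ch}(G)
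$$
is a quasi-isomorphism of algebras. Let $\epsilon$ be the standard loop in the acting circle. Then $H(D)=V\oplus\epsilon V$, and $\epsilon y_a-y_a\epsilon$ is homologous to $\eta_a$.

For a multigraded complex $A$, write $\Omega\boxtimes A=\prod_{\mathbf n}\Omega_{\mathbf n}\otimes A_{\mathbf n}$. If $s$ of the $n_a$ are non-zero, then $\Omega_{\mathbf n}$ lies in degrees $\le s-2n$, and $V_{\mathbf n}$ lies in degrees $\le s$. This has two consequences.

(a) The algebra $\Omega\boxtimes V$ lies in degrees $\le0$. Its degree zero part has the basis $dx_B\otimes\eta_B$, for $B\subset\{1,\dots,r\}$, where the subscript denotes an ordered product.

(b) The algebra $\Omega\boxtimes H(D)$ lies in degrees $\le1$.

Any $\omega\in\Omega\boxtimes V$ of degree $-1$ satisfies $\partial\omega=\omega^2=0$, and has no component of multidegree $0$. So $\partial_\omega=\partial+[\omega,\cdot\,]$ is a differential on $\Omega\boxtimes A$ for every dg $\operatorname{Ch}(G)$-bimodule $A$. It vanishes on $\Omega\boxtimes V$.

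By induction on $n$, quasi-isomorphisms of bimodules induce quasi-isomorphisms for $\partial_\omega$. The same induction and (b) show that $(\Omega\boxtimes D,\partial_\omega)$ has no homology in degrees $\ge2$.

**A.2. The terms $\omega_0$ and $\omega_1$.** Let $\widetilde D=\operatorname{Ch}(G\times[0,1])$. Make it a $\operatorname{Ch}(G)$-bimodule by
$$
g\cdot(h,s)\cdot g'=\big(g\,h\,e^{2\pi is}(g'),\,s\big).
$$
The map $(h,s)\mapsto(h,e^{2\pi is})$ induces a bimodule map $\operatorname{pr}:\widetilde D\to D$. The two ends of the interval give quasi-isomorphisms of bimodules $i_0,i_1:\operatorname{Ch}(G)\to\widetilde D$. Both $\operatorname{pr}\circ i_0$ and $\operatorname{pr}\circ i_1$ are the inclusion of $\operatorname{Ch}(G)$ in $D$.

Take $\omega$ as in A.1. Since $i_0(1)$ is a $\partial_\omega$-cycle, there is a unique $\mu\in\Omega\boxtimes V$ of degree $0$ such that
$$
i_1(\mu)-i_0(1)=\partial_\omega\nu\quad\text{for some }\nu\in\Omega\boxtimes\widetilde D.
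$$
By (a), $\mu=1+\sum_{B\ne\emptyset}\kappa_B\,dx_B\otimes\eta_B$ with $\kappa_B\in\mathbf Z$. The element $\omega_1=\operatorname{pr}(\nu)$ satisfies
$$
\partial_\omega\omega_1=\sum_{B\neq\emptyset}\kappa_B\,dx_B\otimes\eta_B, \tag{A.1}
$$
and its component of multidegree $0$ is homologous to $\epsilon$.

The same argument applies with $\Omega$ replaced by the algebra $\Omega/(x_1,\dots,x_r)$. Uniqueness there shows that the $\kappa_B$ depend only on $\omega$ modulo $(x_1,\dots,x_r)$.

Let $\kappa_B$ be the integers obtained for $\omega=\sum_adx_a\otimes y_a$. The part of (A.1) of multidegree $\mathbf e_a$, together with the last assertion on $\epsilon$ in A.1, gives $\kappa_{\{a\}}=-1$. For $B=\{b_1<\dots<b_s\}$, put $\beta_B=x_{b_1}dx_{b_2}\cdots dx_{b_s}$, so that $d\beta_B=dx_B$. Define
$$
\omega_0=\sum_adx_a\otimes y_a-\sum_{B\ne\emptyset}\kappa_B\,\beta_B\otimes\eta_B,
$$
and construct $\omega_1$ from $\omega=\omega_0$. The $\kappa_B$ are unchanged, so (A.1) becomes $\partial_{\omega_0}\omega_1+d\omega_0=0$. Thus the equation
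$$
(\partial+zd)\mathcal A+\mathcal A^2=0 \tag{A.2}
$$
holds modulo $z^2$.

**A.3. The higher terms.** Suppose that (A.2) holds modulo $z^j$, with $j\ge2$. By the Bianchi identity, the coefficient of $z^j$ on its left side is a $\partial_{\omega_0}$-cycle. Its degree is $2j-2\ge2$, so it is a boundary by A.1. We can therefore choose $\omega_j\in\Omega\boxtimes D$ to cancel it.

We obtain a solution of (A.2). Its terms of multidegree $0$ are divisible by $z$ and have coefficients of positive degree. So it is a twisting cochain, and it defines a coalgebra map $\Omega[z]^\vee\to\operatorname{Bar}(G\rtimes S^1)$.

**A.4. Acyclicity.** Filter the twisted tensor product $D\otimes_{\mathcal A}\Omega[z]^\vee$ by the degree in $z$. The graded pieces are shifted copies of $D\otimes_{\omega_0}\Omega^\vee$.

In a fixed total multidegree $\mathbf n\ne0$, filter such a piece by the total number of points in the factor $D$. The first page is $H(D)\otimes\Omega^\vee$, with differential given by the lowest part of $\omega_0$, namely
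$$
\sum_a(dx_a\otimes y_a+x_a\otimes\eta_a).
$$
Since $H(D)=V\oplus\epsilon V$, this page consists of two copies of the Koszul complex of $V$. That complex is exact over $\mathbf Z$ in non-zero multidegree.

In multidegree $0$, the first page for the filtration by $z$ is the Koszul complex of $\bigwedge[\epsilon]$, whose homology is $\mathbf Z$.

Hence $D\otimes_{\mathcal A}\Omega[z]^\vee$ is a semifree resolution of the $D$-module $\mathbf Z$. The coalgebra map of A.3 maps it to the bar resolution, and this map is a quasi-isomorphism. Tensoring with $\mathbf Z$ over $D$ proves the lemma. ∎
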